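\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Inv}[1]{{\mathcal{#1}}^{(-\alpha)}}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{in}}_{#1}}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\dSinf}[1]{d\text{-}\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\In}{\mathrm{In}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Belligerent Jump Inversion from One-Point Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

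\begin{abstract}
The Belligerent Pairs Theorem and the Belligerent Jump Inversion Theorem of Andrews, Gonzalez, and Zhu code about $2\alpha$ jumps of information into computable structures that can be told apart with about $\alpha$ quantifiers. The known proof composes Harrison-Trainor's finite unfriendly jump inversion with the Ash--Knight pair of structures theorem.

We give a direct proof that uses neither result and involves no priority argument. One structure of the pair lists the one-point extensions of a set $Z$, and the other lists $Z$ as well. The same definition serves at successor and at limit ordinals. We recover both theorems in full, with some improved bounds, and deduce the sharp bounds for computable Scott sentences and for sentences distinguishing computable structures.
\end{abstract}

\maketitle

{\small\noindent\textbf{\textit{Keywords-}} Jump inversion, Scott sentences, Back-and-forth relations, Pairs of structures}

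\section{Introduction}

Knowing that an object has a short description is different from being able to write that description down. Take a noncomputable c.e.\ set $Z$, and consider the family of sets $Z\cup\{k\}$ with $k\notin Z$. Each member is identified by a single number, its extra point. Yet someone who watches a member being enumerated cannot say which number this is, because the current candidate may still enter $Z$.

Scott analysis lets us measure this difference. A countable structure is described by a \emph{Scott sentence}, and two structures are compared by the \emph{back-and-forth relations} $\leq_\alpha$. To make the sentences involved effective, one must pay with extra quantifiers or with an oracle. Andrews, Gonzalez, and Zhu \cite{AGZ} determined the price at every computable ordinal, extending the results of Harrison-Trainor \cite{HT} at finite levels. Recall that $2(\lambda+n)=\lambda+2n$ when $\lambda$ is zero or a limit and $n$ is finite.

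\begin{defn}
Let $\gamma(\alpha)=\min\{\gamma : \gamma+\alpha\geq 2\alpha\}$.
\end{defn}

\begin{thm}[\cite{AGZ}]\label{scott}
Let $\alpha$ be a computable ordinal. A computable structure with a $\Pinf\alpha$ Scott sentence has a $\mathbf 0^{(\gamma(\alpha))}$-computable $\Pinf\alpha$ Scott sentence and a computable $\Pinf{2\alpha}$ Scott sentence.

If $\alpha\geq2$, some computable structure of Scott complexity $\Pinf\alpha$ has no $\mathbf 0^{(\delta)}$-computable $\Pinf\alpha$ Scott sentence for any $\delta<\gamma(\alpha)$, and no computable $\Sinf{2\alpha}$ Scott sentence.
\end{thm}

\begin{thm}[cf.\ \cite{AGZ}]\label{bnf}
Let $\beta$ be a computable ordinal. If $\mc M\nleq_{\beta+1}\mc N$ are computable, then some $\mathbf 0^{(\gamma(\beta))}$-computable $\Pinf{\beta+1}$ sentence, and some computable $\Pinf{2\beta+1}$ sentence, is true in $\mc M$ and false in $\mc N$.

There are computable $\mc M\nleq_{\beta+1}\mc N$ that agree on the $\mathbf 0^{(\delta)}$-computable $\Pinf{\beta+1}$ sentences for all $\delta<\gamma(\beta)$, and such that every computable $\Sinf{2\beta+1}$ sentence true in $\mc M$ is true in $\mc N$.
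\end{thm}

In \cite{AGZ}, Theorem~\ref{bnf} has $\gamma(\beta+1)$ in place of $\gamma(\beta)$. The two are equal when $\beta$ is an infinite successor. Otherwise $\gamma(\beta)$ is smaller, so the upper bound above is stronger and the optimality claim of \cite{AGZ} needs this correction. For example, when $\beta=\omega$ the computable $\Pinf{2\beta+1}$ sentence is already $\Pinf{\beta+1}$.

Behind the lower bounds are the two main technical theorems of \cite{AGZ}, stated formally below as Theorems~\ref{pairs} and~\ref{inversion}. The \emph{Belligerent Pairs Theorem} provides two structures that differ on a $\Sinf{\alpha+1}$ sentence, although their computable copies can code any $\Sigma^0_{2\alpha+1}$ set. The \emph{Belligerent Jump Inversion Theorem} turns a $\Delta^0_{2\alpha+1}$ graph into a computable one while raising its Scott complexity by only $\alpha$.

The existing proofs rest on several layers of earlier work. Ash and Knight \cite{AK90} proved their pair of structures theorem using Ash's transfinite priority method \cite{Ash}, and it is the basis of the friendly jump inversion of \cite{GHKMMS}. Harrison-Trainor \cite{HT} introduced unfriendly pairs and unfriendly jump inversion, building them for finite $n$ by a simultaneous induction. Andrews, Gonzalez, and Zhu reach $\lambda+n$ by relativizing his theorem and composing it with a friendly inversion at $\lambda$; Franklin, Rossegger, and Turetsky \cite{FRT} also combine the two kinds of inversion. To pull sentences back through the inversion, \cite{AGZ} uses the Ash--Knight theorem again, along with MacIntyre's jump inversion theorem \cite{Mac} and Vanden Boom's effective Lopez-Escobar theorem \cite{VB}. Their proof of Theorem~\ref{scott} further needs the priority construction of Alvir, Csima, and Harrison-Trainor \cite{ACHT} and a separate construction at successors of limits.

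We use none of these results. Instead we return to the opening example. View $Z$ as a subset of $\omega\times\omega$, and let
\[Z^e=Z\cup\{(e,n) : (e,m)\in Z\text{ for all }m<n\}.\]
This set is c.e. It equals $Z$ if $Z$ contains the whole $e$th column, which is a $\Pi^0_2$ condition, and otherwise it is a one-point extension of $Z$. Now add a sequence of such sets to a list in which every one-point extension already occurs infinitely often. Up to order, the list changes only if one of the new sets is $Z$. For a suitable $Z$ this event is $\Sigma^0_3$-complete, but it is expressed by the $\Sinf2$ sentence ``some member has no point outside $Z$.'' This is the case $\alpha=1$. For general $\alpha$ we do the same thing, recording membership in a set by the pairs already built at lower levels.

Several ingredients have precedents. The family $\{K\cup\{k\}:k\in\omega\}$ is a classical example in inductive inference \cite{OSW}. Families of sets whose members are isolated by finite subsets give the $\Pinf2$ Scott sentences in \cite{ACHT}. Hiding one component among infinitely many copies of all the instances of a construction is a device of Chen, Gonzalez, and Harrison-Trainor \cite[Lemma 2.1]{CGHT}. Coding by recursively defined trees is familiar from Hirschfeldt and White \cite{HW}, and we replace edges by pairs of structures as in \cite{GHKMMS,HT,AGZ}.

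Section~\ref{sec:back} fixes notation and states the two technical theorems. Section~\ref{sec:upper} proves the upper bounds in Theorems~\ref{scott} and~\ref{bnf}. Section~\ref{sec:method}, which does not depend on Section~\ref{sec:upper}, contains the construction and proves the technical theorems. Section~\ref{sec:apps} proves the lower bounds.

\section{Background and Notation}\label{sec:back}

Our general reference is \cite{AK00}. Structures are countable and may be finite, and graphs may be empty. The domain of a $Y$-computable structure is a $Y$-computable subset of $\omega$. Computable ordinals come with notations, and uniformity refers to these notations.

\subsection{Infinitary logic}
The $\Sinf0$ and $\Pinf0$ formulas are the finitary quantifier-free ones. For $\xi>0$, a $\Sinf\xi$ formula is a countable disjunction of formulas $\exists\bar y\,\psi$ with $\psi\in\Pinf{<\xi}$, and $\Pinf\xi$ is the dual class. A $\dSinf\xi$ formula is a conjunction of one of each. A formula is \emph{$Y$-computable} if its conjunctions and disjunctions are $Y$-c.e. Up to effective equivalence, $\Sinf\xi$ and $\Pinf\xi$ are closed under finite conjunctions and disjunctions. A \emph{Scott sentence} for $\mc M$ is a sentence whose countable models are exactly the copies of $\mc M$. The structure has \emph{Scott complexity $\Pinf\xi$} if it has a $\Pinf\xi$ Scott sentence and no $\Sinf\xi$ one.

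We write $(\mc M,\bar a)\leq_0(\mc N,\bar b)$ if the tuples agree on the first $|\bar a|$ atomic formulas. For $\xi>0$, $(\mc M,\bar a)\leq_\xi(\mc N,\bar b)$ means that for all $\eta<\xi$ and $\bar d\in\mc N$ there is $\bar c\in\mc M$ with $(\mc N,\bar b\bar d)\leq_\eta(\mc M,\bar a\bar c)$. By Karp's theorem \cite{Karp}, this holds if and only if every $\Pinf\xi$ formula true of $\bar a$ is true of $\bar b$.

\subsection{The hyperarithmetic hierarchy}
Let $J_\xi(Y)$ be $Y^{(\xi)}$ for finite $\xi$ and $Y^{(\xi+1)}$ for infinite $\xi$. For $\xi\geq1$ this is the complete $\Sigma^0_\xi(Y)$ set. A \emph{$\Sigma^0_\xi(Y)$ statement} asserts that a given number belongs to the $\Sigma^0_\xi(Y)$ set with a given index. The following standard facts hold uniformly for $\xi\geq1$.
\begin{enumerate}
\item[(F1)] Let $(\xi_n)$ be a $Y$-computable nondecreasing sequence with $\sup_n(\xi_n+1)=\xi$. A $\Pi^0_\xi(Y)$ statement can be written as $\forall n\,H_n$ with $H_n$ a $\Sigma^0_{\xi_n}(Y)$ statement.
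\item[(F2)] A $\Sigma^0_{\xi+1}(Y)$ statement can be written as $\exists j\,P_j$, where the $P_j$ are $\Pi^0_\xi(Y)$ and at most one of them is true.
\item[(F3)] A $\Sigma^0_\xi(Y)$ statement $P$ can be converted to a $Y$-computable $\Sinf\xi$ sentence $\tv P$, built from $\top$ and $\bot$, with the same truth value. Conversely, satisfaction of a $Y$-computable $\Sinf\xi$ formula in a $Y$-computable structure is $\Sigma^0_\xi(Y)$. The same holds for $\Pi$.
\item[(F4)] $\Sigma^0_\xi(Y^{(\delta)})\subseteq\Sigma^0_{\delta+\xi}(Y)$, with equality if $\delta$ is finite or $\xi$ is infinite. In particular, $\Pi^0_{2\xi}(Y)\subseteq\Pi^0_\xi(Y^{(\gamma(\xi))})$.
\end{enumerate}
For the uniqueness in (F2), write the statement as $\exists x\forall n\,H_{x,n}$ using (F1). For $j=\langle n_0,\dots,n_{x-1}\rangle$, let $P_j$ say that $\forall n\,H_{x,n}$ holds and that, for each $y<x$, $n_y$ is the least $n$ for which $H_{y,n}$ fails.

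It is immediate from the definition that $\gamma(\xi)\leq\xi$, that $\gamma(\xi)\leq\gamma(\xi+1)$, and that $\gamma(\xi)=0$ for limit $\xi$.

\subsection{Trees and graphs}
A \emph{tree} is a rooted tree in which every edge has one label from $\omega$. The language has a constant $r$ for the root and relations $E_k(x,y)$, read ``$y$ is a $k$-child of $x$.'' Being a tree is a $\Pinf2$ property. To \emph{attach} a tree to a node is to make its root a new child of that node, with label $0$ unless we say otherwise. For a sentence $\psi$, the formula $\psi[x]$ says that the subtree with root $x$ satisfies $\psi$. The descendant relation is computable $\Sinf1$, so $\psi\mapsto\psi[x]$ is effective and preserves $\Sinf\xi$ and $\Pinf\xi$ for $\xi\geq1$.

We use the standard coding $\mc M\mapsto\Gamma(\mc M)$ of the structures in a computable language as graphs; see \cite[Section VI.3.2]{Mon21}. It has the following properties.
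\begin{enumerate}
\item[(G)] $\Gamma$ preserves isomorphism and non-isomorphism. Copies of $\mc M$ uniformly compute copies of $\Gamma(\mc M)$, and conversely. For $\xi\geq1$, $\Sinf\xi$ sentences translate effectively in both directions, independently of $\mc M$. The copies of the graphs $\Gamma(\mc M)$ form a $\Pinf2$ class.
\end{enumerate}
For instance, pass to a relational language and take a vertex for each element and for each true instance of a relation or its negation. Join each instance to each of its arguments by a path of length two. Finally, record the role of every vertex by giving it a private cycle of a suitable odd length.

\subsection{Formal statement of the technical theorems}

\begin{thm}[Belligerent Pairs]\label{pairs}
For every $X$-computable ordinal $\alpha$ there are $X$-computable structures $\mc A\ncong\mc B$ with the following properties, uniformly in $\alpha$.
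\begin{enumerate}
\item For every $\Sigma^0_{2\alpha+1}(X)$ set $S$ there are uniformly $X$-computable $\mc C_i$ with $\mc C_i\cong\mc A$ for $i\in S$ and $\mc C_i\cong\mc B$ for $i\notin S$.
\item $\mc A\leq_{\alpha+1}\mc B$ and $\mc B\nleq_{\alpha+1}\mc A$. Some $X^{(\gamma(\alpha))}$-computable $\Sinf{\alpha+1}$ sentence is true in $\mc A$ and false in $\mc B$.
\item $\mc B$ has a $\Pinf{\alpha+1}$ Scott sentence, and $\mc A$ has a $\dSinf{\alpha+1}$ (hence $\Pinf{\alpha+2}$) Scott sentence.
\end{enumerate}
\end{thm}

\begin{thm}[Belligerent Jump Inversion]\label{inversion}
Let $\alpha$ be an $X$-computable ordinal. To each graph $\mc G$ one can assign a graph $\Inv G$ so that the following hold for every countable ordinal $\beta$.
\begin{enumerate}
\item A $\Delta^0_{2\alpha+1}(X)$ copy of $\mc G$ yields an $X$-computable copy of $\Inv G$.
\item If $Y\geq_T X^{(\gamma(\alpha))}$, a $Y$-computable copy of $\Inv G$ yields a $\Delta^0_{\alpha+1}(Y)$ copy of $\mc G$. If $Y\geq_T X^{(2\alpha)}$, the converse holds as well.
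\item For each $\Sinf\beta$ sentence $\psi$ there is a $\Sinf{\alpha+\beta}$ sentence $\psi_*$ such that $\mc G\models\psi\iff\Inv G\models\psi_*$ for all $\mc G$. If $\psi$ is $Y$-computable, then $\psi_*$ is computable from $Y\oplus X^{(\gamma(\alpha))}$.
\item For each $\Sinf{\alpha+\beta}$ sentence $\psi$ there is a $\Sinf\beta$ sentence $\psi^*$ such that $\mc G\models\psi^*\iff\Inv G\models\psi$ for all $\mc G$. If $\psi$ is $Y$-computable, then $\psi^*$ is computable from $J_\alpha(Y\oplus X)$.
\item $\mc G$ has a $\Pinf\beta$ Scott sentence exactly when $\Inv G$ has a $\Pinf{\alpha+\beta}$ one.
\item The same holds for $\Sinf\beta$ and $\Sinf{\alpha+\beta}$.
\item The same holds for $\dSinf\beta$ and $\dSinf{\alpha+\beta}$.
\end{enumerate}
Items \textup{(1)--(4)} are uniform in the oracles and indices.
\end{thm}

These statements contain those of \cite{AGZ} and are slightly stronger. There, $\mc A$ is only asserted to have a $\Pinf{\alpha+2}$ Scott sentence, the converse in (2) assumes $Y\geq_T J_{2\alpha}(X)$, and the oracle in (4) is $J_\alpha(Y\oplus J_{2\alpha}(X))$.

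\section{Upper Bounds for Distinguishing Formulas}\label{sec:upper}

The arguments in this section are condensed from \cite{HT,AGZ}. We include them so that Theorems~\ref{scott} and~\ref{bnf} are proved in full.

Let $\bar a$ be a tuple in a computable structure $\mc M$. There are computable $\Pinf{2\xi}$ formulas $\up^\xi_{\bar a}(\bar x)$ and $\down^\xi_{\bar a}(\bar x)$ that define $\bar a\leq_\xi\bar x$ and $\bar x\leq_\xi\bar a$ in every structure. This is clear for $\xi=0$, and for $\xi>0$ we transcribe the definition:
\[\up^\xi_{\bar a}=\bigwedge_{\eta<\xi}\bigwedge_{m}\forall y_1\dots y_m\bigvee_{\bar c\in\mc M^m}\down^\eta_{\bar a\bar c}(\bar x,\bar y),\qquad
\down^\xi_{\bar a}=\bigwedge_{\eta<\xi}\bigwedge_{\bar c\in\mc M}\exists\bar y\ \up^\eta_{\bar a\bar c}(\bar x,\bar y).\]
In particular, $\leq_\xi$ is $\Pi^0_{2\xi}$ on tuples from computable structures.

\begin{lem}\label{types}
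Let $\mc M,\mc N$ be computable structures and $\xi$ a computable ordinal. For each tuple $\bar a$ from $\mc M$ or $\mc N$ there is a $\Pinf\xi$ formula $\pi^\xi_{\bar a}$, computable from $\mathbf 0^{(\gamma(\xi))}$ uniformly in $\bar a$, that defines $\bar a\leq_\xi\bar x$ in both $\mc M$ and $\mc N$.
\end{lem}

\begin{proof}
If $\xi$ is zero or a limit, use $\up^\xi_{\bar a}$. If $\xi=\eta+1$, let
\[\pi^\xi_{\bar a}(\bar x)=\bigwedge_{\bar c}\forall\bar y\,\Big(\pi^\eta_{\bar c}(\bar x,\bar y)\to\tv{\exists\bar a'\ \bar c\leq_\eta\bar a\bar a'}\Big),\]
where $\bar c$ ranges over the tuples of length at least $|\bar a|$ from $\mc M$ or $\mc N$. The bracketed statement is $\Pi^0_{2\xi}$, so (F3) and (F4) give the required complexity. If $\bar a\leq_\xi\bar b$ and $\bar c\leq_\eta\bar b\bar d$, then $\bar c\leq_\eta\bar b\bar d\leq_\eta\bar a\bar a'$ for some $\bar a'$. Thus $\pi^\xi_{\bar a}(\bar b)$ holds. Conversely, if $\pi^\xi_{\bar a}(\bar b)$ holds, the conjuncts with $\bar c=\bar b\bar d$ show that $\bar a\leq_\xi\bar b$.
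\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{bnf}]
Choose $\bar b\in\mc N$ such that no $\bar a\in\mc M$ has $\bar b\leq_\beta\bar a$. The sentences $\forall\bar x\,\neg\pi^\beta_{\bar b}(\bar x)$ and $\forall\bar x\,\neg\up^\beta_{\bar b}(\bar x)$ are as required.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{scott}]
Let $\mc M$ be computable with a $\Pinf\alpha$ Scott sentence. The case $\alpha=0$ is trivial. For $\alpha\geq1$, $\up^\alpha_\emptyset$ is a computable $\Pinf{2\alpha}$ Scott sentence. This also settles the oracle bound for limit $\alpha$. For $\alpha=1$, the conjunction of the finitary universal sentences true in $\mc M$ is a $\mathbf 0'$-computable Scott sentence.

Let $\alpha=\beta+1\geq2$ and $D=\mathbf 0^{(\gamma(\alpha))}$. By Montalb\'an's theorem \cite{Mon15}, every automorphism orbit of a structure with a $\Pinf{\beta+1}$ Scott sentence is $\Sinf\beta$-definable. So in $\mc M$, $\bar a\leq_\beta\bar b$ holds exactly when the tuples are automorphic. If $\beta$ is a limit, let $\delta$ range below $\beta$ and put $\sigma^\delta=\up^\delta$. Otherwise let $\delta=\beta-1$ and $\sigma^\delta=\pi^\delta$. Either way the formulas $\sigma^\delta_{\bar c}$ are $\Pinf{<\beta}$ and uniformly $D$-computable.

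Call $(\delta,\bar a')$ \emph{good} for $\bar a$ if $\bar a\bar a'\leq_\delta\bar b\bar b'$ implies $\bar a\leq_\beta\bar b$ for all $\bar b,\bar b'\in\mc M$. Good pairs exist: take a true disjunct of a $\Sinf\beta$ definition of the orbit of $\bar a$, and let $\bar a'$ be its witness, suitably lengthened if $\delta=0$. Goodness is $\Pi^0_{2\beta}$. Since $\gamma(\alpha)+\beta\geq2\beta+1$, it is $\Sigma^0_\beta(D)$ by (F4). Hence
\[\chi_{\bar a}(\bar x)=\bigvee_{\delta,\bar a'}\Big(\tv{(\delta,\bar a')\text{ is good for }\bar a}\wedge\exists\bar y\ \sigma^\delta_{\bar a\bar a'}(\bar x,\bar y)\Big)\]
is a uniformly $D$-computable $\Sinf\beta$ definition of the orbit of $\bar a$. Scott's sentence \cite{Scott} built from these definitions,
\[\chi_\emptyset\wedge\bigwedge_{\bar a}\forall\bar x\Big(\chi_{\bar a}(\bar x)\to\Big(\up^0_{\bar a}(\bar x)\wedge\bigwedge_{c\in\mc M}\exists y\,\chi_{\bar ac}(\bar x,y)\wedge\forall y\bigvee_{c\in\mc M}\chi_{\bar ac}(\bar x,y)\Big)\Big),\]
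is $D$-computable and $\Pinf\alpha$.
\end{proof}

\section{The Method of One-Point Extensions}\label{sec:method}

\subsection{The pairs}
Fix $X$. We define trees $\mc A_\alpha$ and $\mc B_\alpha$ by recursion on $\alpha$. Let $\mc B_0$ be a single node, and let $\mc A_0$ be a root with one node attached.

Suppose $\alpha>0$. Take an $X$-computable nondecreasing sequence $(\alpha_n)$ with $\sup_n(\alpha_n+1)=\alpha$: it is constant if $\alpha$ is a successor, and given by the notation if $\alpha$ is a limit. Identify labels $k$ with pairs $(e,n)$. For $W\subseteq\omega\times\omega$, let $\mc T(W)$ be the tree whose root has exactly one $k$-child for each $k=(e,n)$, the subtree at that child being
\[\mc A_{\alpha_n}\ \text{ if }k\in W,\qquad\mc B_{\alpha_n}\ \text{ if }k\notin W.\]
Number the Turing functionals so that $\Phi_0$ never converges, and let
\[Z=\{(e,n) : \Phi^X_e(n)\text{ converges to an element of }J_{2\alpha_n+1}(X)\}.\]
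Column $0$ of $Z$ is empty. By (F1) with $\xi_n=2\alpha_n+1$, from a $\Pi^0_{2\alpha}(X)$ statement we can find an $e$ such that the statement is true exactly when column $e$ is \emph{full}, that is, when $(e,n)\in Z$ for all $n$.

\begin{defn}
A copy of $\mc T(Z)$ is \emph{real}. A copy of $\mc T(Z\cup\{k\})$ with $k\notin Z$ is a \emph{decoy}. The tree $\mc B_\alpha$ consists of a root with infinitely many copies of each decoy attached. The tree $\mc A_\alpha$ is $\mc B_\alpha$ with one real tree attached to the root.
\end{defn}

We also call a node real, or a decoy, if its subtree is. The construction is now complete, and three lemmas verify it.

\begin{lem}\label{describe}
There is a $\Pinf{\alpha+1}$ sentence $\theta_\alpha$ whose countable models are exactly the copies of $\mc A_\alpha$ and $\mc B_\alpha$. There is a sentence $\phi_\alpha$, true in $\mc A_\alpha$ and false in $\mc B_\alpha$, which has an $X$-computable $\Sinf{2\alpha+1}$ form and an $X^{(\gamma(\alpha))}$-computable $\Sinf{\alpha+1}$ form, uniformly in $\alpha$.
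\end{lem}

\begin{proof}
Let $\theta_0$ say that there is at most one node besides $r$, that $E_0(x,y)$ holds exactly when $x=r\neq y$, and that the other relations are empty. Let $\phi_0$ be $\exists y\,E_0(r,y)$.

Let $\alpha>0$. For $k=(e,n)$ put $\In_k(x)=\exists y\,(E_k(x,y)\wedge\phi_{\alpha_n}[y])$. This formula is $\Sinf\alpha$, and it holds at the root of $\mc T(W)$ exactly when $k\in W$. The first clause of $\theta_\alpha$ is:
\begin{enumerate}
\item[(a)] The structure is a tree, and the edges from $r$ have label $0$. For each $k=(e,n)$, each child of $r$ has exactly one $k$-child $y$, and $\theta_{\alpha_n}[y]$ holds.
\end{enumerate}
Given (a), the subtree at a child $x$ of $r$ is a copy of $\mc T(W(x))$, where $W(x)=\{k:\In_k(x)\}$. In the other clauses $x$ and $x'$ range over the children of $r$.
\begin{enumerate}
\item[(b)] Each $W(x)$ contains $Z$ and at most one other point.
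\item[(c)] Each $k\notin Z$ lies in $W(x)$ for infinitely many $x$.
\item[(d)] If $x\neq x'$, then $W(x)$ or $W(x')$ has a point outside $Z$.
\end{enumerate}
Since $\In_k$ is $\Sinf\alpha$, all four clauses are $\Pinf{\alpha+1}$. They say that every child of $r$ is real or a decoy, that every decoy occurs infinitely often, and that at most one child is real.

Now put
\[\rho(x)=E_0(r,x)\wedge\bigwedge_k\big(\tv{k\in Z}\vee\neg\In_k(x)\big),\qquad\phi_\alpha=\exists x\,\rho(x).\]
Given (a) and (b), $\rho$ defines the real children of $r$. The statement $(e,n)\in Z$ is $\Sigma^0_{2\alpha_n+1}(X)$, and $2\alpha_n+1<2\alpha$. So by (F3) and induction, $\rho$ has an $X$-computable $\Pinf{2\alpha}$ form. It also has an $X^{(\gamma(\alpha))}$-computable $\Pinf\alpha$ form. For limit $\alpha$ this is the same form. For successor $\alpha$, use (F4) to write $\tv{k\in Z}$ as an $X^{(\gamma(\alpha))}$-computable $\Pinf\alpha$ sentence, and use the $\Sinf\alpha$ form of $\phi_{\alpha-1}$, recalling that $\gamma(\alpha-1)\leq\gamma(\alpha)$.
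\end{proof}

\begin{lem}\label{code}
The following hold uniformly.
\begin{enumerate}
\item From a $\Sigma^0_{2\alpha+1}(X)$ statement $Q$ we can find an $X$-computable tree $\mc C(Q)$ that is a copy of $\mc A_\alpha$ if $Q$ is true and of $\mc B_\alpha$ otherwise. If $\alpha>0$, from a $\Pi^0_{2\alpha}(X)$ statement $P$ we can find an $X$-computable tree $\mc D(P)$ that is real if $P$ is true and a decoy otherwise.
\item If $Y\geq_TX^{(2\alpha)}$, the same holds for $\Sigma^0_{\alpha+1}(Y)$ statements $Q$ and $\Pi^0_\alpha(Y)$ statements $P$, with $Y$-computable trees.
\end{enumerate}
\end{lem}

\begin{proof}
We use effective transfinite recursion. For $\alpha=0$, attach a node to the root when $Q$ is seen to hold. Let $\alpha>0$.

(1) Call $W$ \emph{graded} if the statement $(e,n)\in W$ is $\Sigma^0_{2\alpha_n+1}(X)$ uniformly in $e$ and $n$. By recursion, an index for a graded set $W$ gives an $X$-computable copy of $\mc T(W)$. The set $Z$ is graded. Since $(\alpha_n)$ is nondecreasing, so is
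\begin{equation}\label{Ze}
Z^e=Z\cup\{(e,n):(e,m)\in Z\text{ for all }m<n\}.
\end{equation}
If column $e$ is full, then $Z^e=Z$. Otherwise $Z^e$ is $Z$ together with the first missing point of that column. So we let $\mc D(P)=\mc T(Z^e)$, where column $e$ is full exactly when $P$ holds.

Next we list the decoys. For $k=(e,n)$, let $U_k$ consist of $Z$, the point $k$, and, in case $k\in Z$, the point $(0,n)$. The sets $U_k$ are uniformly graded, and they are exactly the one-point extensions of $Z$. Attaching infinitely many copies of each $\mc T(U_k)$ to a root gives an $X$-computable copy of $\mc B_\alpha$.

Finally, write $Q$ as $\exists j\,P_j$ by (F2). Obtain $\mc C(Q)$ by attaching every $\mc D(P_j)$ to the root of $\mc B_\alpha$. The new decoys do not change the isomorphism type. One real tree is attached if $Q$ is true, and none otherwise.

(2) The set $Y$ computes $Z$. By (F1), write $P$ as $\forall n\,H_n$ with $H_n\in\Sigma^0_{\alpha_n}(Y)$, and let
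\[W=Z\cup\{(0,n):n\text{ is least such that }H_n\text{ fails}\}.\]
The statement $(e,n)\in W$ is uniformly $\Sigma^0_{\alpha_n+1}(Y)$. By recursion we get a $Y$-computable copy of $\mc T(W)$, which serves as $\mc D(P)$. Build $\mc C(Q)$ as before.
\end{proof}

An embedding is \emph{$\alpha$-elementary} if it preserves both $\Sinf\alpha$ and $\Pinf\alpha$ formulas. For $\alpha>0$ we have the following test.
\begin{enumerate}
\item[$(*)$] An inclusion $\mc M\subseteq\mc N$ is $\alpha$-elementary if for all $\eta<\alpha$ and $\bar b\in\mc M$ there is an $\eta$-elementary embedding $f\colon\mc N\to\mc M$ fixing $\bar b$.
\end{enumerate}
Indeed, these maps show that $\mc M$ and $\mc N$ agree on $\Pinf{<\alpha}$ formulas with parameters from $\mc M$, so $\Sinf\alpha$ formulas pass upward. They also pass downward, because $f$ sends a witness in $\mc N$ to a witness in $\mc M$.

A tree \emph{hangs} in a structure if its nodes other than its root are not constants and occur in no relations apart from the edges of that tree.

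\begin{lem}\label{elementary}
Suppose $\mc N$ is obtained from $\mc M$ by extending any number of disjoint hanging copies of $\mc B_\alpha$ to hanging copies of $\mc A_\alpha$, as in the definition of $\mc A_\alpha$. Then the inclusion $\mc M\subseteq\mc N$ is $\alpha$-elementary.
\end{lem}

\begin{proof}
For $\alpha=0$ this says that $\mc M$ is a substructure. For $\alpha>0$ we apply $(*)$. Given $\eta$ and $\bar b$, choose $n$ with $\alpha_n\geq\eta$. In each new real tree, the subtree at the $(0,n)$-child is $\mc B_{\alpha_n}$. Extend all these subtrees to $\mc A_{\alpha_n}$. By induction, the result $\mc N'$ is an $\eta$-elementary extension of $\mc N$. Each new real tree has become the decoy $\mc T(Z\cup\{(0,n)\})$, and $\mc M$ already has infinitely many of these attached to the same node. So there is an isomorphism $\mc N'\to\mc M$ fixing $\bar b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
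Take $\mc A=\mc A_\alpha$ and $\mc B=\mc B_\alpha$. Lemma~\ref{code}(1) gives their $X$-computable copies and the sequence $\mc C_i$. Lemma~\ref{describe} gives the distinguishing sentence $\phi_\alpha$, so $\mc B\nleq_{\alpha+1}\mc A$. It also gives the Scott sentences $\theta_\alpha\wedge\phi_\alpha$ and $\theta_\alpha\wedge\neg\phi_\alpha$. By Lemma~\ref{elementary}, every $\Sinf{\alpha+1}$ sentence true in $\mc B$ is true in $\mc A$, so $\mc A\leq_{\alpha+1}\mc B$.
\end{proof}

\subsection{Jump inversion}
For $\alpha=0$, let $\Inv G=\mc G$. Assume from now on that $\alpha>0$. We build a structure in a larger language, and convert it to a graph at the end of the proof.

Start with $\mc B_\alpha$, and attach to its root one real tree for each vertex of $\mc G$. Call this the \emph{main tree}, call the children of its root \emph{sites}, and identify the real sites with the vertices of $\mc G$. For every ordered pair of sites $(u,v)$, including $u=v$, add two new trees $\mc R_{uv}$ and $\mc L_{uv}$. Mark their roots by ternary relations $R(u,v,\cdot)$ and $L(u,v,\cdot)$. If $u$ and $v$ are real and adjacent, $\mc R_{uv}$ is $\mc A_\alpha$. If they are real and not adjacent, $\mc L_{uv}$ is $\mc A_\alpha$. All the other added trees are $\mc B_\alpha$. The result is $\Inv G$, and it determines $\mc G$ up to isomorphism.

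Use fixed $X$-computable copies of $\mc B_\alpha$ and $\mc T(Z)$ throughout. Then $\Inv F$ is uniformly $X$-computable for finite graphs $\mc F$. An embedding $f\colon\mc F\to\mc G$ onto an induced subgraph gives an embedding $\hat f\colon\Inv F\to\Inv G$, in a way that respects composition. Every tuple of $\Inv G$ lies in $\Inv F$ for some finite $\mc F\subseteq\mc G$.

\begin{lem}\label{functor}
Each $\hat f$ is $\alpha$-elementary.
\end{lem}

\begin{proof}
We may assume that $f$ is an inclusion, and we apply $(*)$. Consider the sites in $\mc G\smallsetminus\mc F$, along with the real children of the roots of those $\mc R_{uv}$ and $\mc L_{uv}$ for which $u$ or $v$ is such a site. Given $\eta<\alpha$, turn all of these into decoys by an $\eta$-elementary extension, as in the proof of Lemma~\ref{elementary}. The result is $\Inv F$ with some more decoy sites, and with copies of $\mc B_\alpha$ on all pairs involving them. A tuple $\bar b\in\Inv F$ involves only finitely many sites, so the result is isomorphic to $\Inv F$ over $\bar b$.
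\end{proof}

\begin{proof}[Proof of Theorem~\ref{inversion}]
\emph{Item 1.} For each $v\in\omega$, use (F2) to write ``$v$ is a vertex of $\mc G$'' as $\exists j\,P_{v,j}$. Attach all the trees $\mc D(P_{v,j})$ to the root of $\mc B_\alpha$. The site indexed by $(v,j)$ is real exactly when $P_{v,j}$ holds, so there is one real site for each vertex. The statements that two sites are real and adjacent, or real and not adjacent, are $\Sigma^0_{2\alpha+1}(X)$. So Lemma~\ref{code}(1) supplies the trees $\mc R_{uv}$ and $\mc L_{uv}$.

\emph{Item 2.} The real sites are defined by the $\Pinf\alpha$ formula $\rho$. On them, adjacency and non-adjacency are defined by the $\Sinf{\alpha+1}$ formulas
\begin{equation}\label{edges}
\exists w\,(R(u,v,w)\wedge\phi_\alpha[w])\qquad\text{and}\qquad\exists w\,(L(u,v,w)\wedge\phi_\alpha[w]).
\end{equation}
All three formulas are $X^{(\gamma(\alpha))}$-computable, so (F3) gives the first claim. For the converse, repeat the proof of Item 1 with Lemma~\ref{code}(2).

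\emph{Item 3.} By \eqref{edges}, every finitary quantifier-free formula about $\mc G$ has both a $\Sinf{\alpha+1}$ and a $\Pinf{\alpha+1}$ translation. To obtain $\psi_*$, restrict the quantifiers of $\psi$ to $\rho$. Use the first translation for quantifier-free formulas directly under $\bigvee\exists$, and the second for those directly under $\bigwedge\forall$. By induction on $\beta\geq1$, the result is $\Sinf{\alpha+\beta}$. For $\beta=0$, $\psi$ is equivalent to $\top$ or $\bot$.

\emph{Item 4.} Let $\mc F$ range over the graphs with domain $\{0,\dots,m-1\}$, $m\geq0$. Let $\diag_{\mc F}(\bar v)$ be the finitary quantifier-free formula saying that $i\mapsto v_i$ is an embedding of $\mc F$. For each subformula $\psi(\bar x)$ and each $\bar c\in\Inv F$, we define a formula $\psi^{\mc F,\bar c}(\bar v)$ such that, for every embedding $f\colon\mc F\to\mc G$,
\begin{equation}\label{pull}
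\mc G\models\psi^{\mc F,\bar c}(f(0),\dots,f(m-1))\iff\Inv G\models\psi(\hat f(\bar c)).
\end{equation}
If $\psi$ has rank at most $\alpha$, let $\psi^{\mc F,\bar c}$ be $\top$ or $\bot$ according to whether $\Inv F\models\psi(\bar c)$. Then \eqref{pull} is Lemma~\ref{functor}. If $\psi=\bigvee_i\exists\bar y_i\,\psi_i$ has larger rank, let
\[\psi^{\mc F,\bar c}(\bar v)=\bigvee_i\ \bigvee_{\mc H\supseteq\mc F}\ \bigvee_{\bar d\in\Inv H}\exists\bar w\,\Big(\diag_{\mc H}(\bar v,\bar w)\wedge\psi_i^{\mc H,\bar c\bar d}(\bar v,\bar w)\Big),\]
where $\mc H$ ranges over the finite extensions of $\mc F$ and $|\bar d|=|\bar y_i|$. Here \eqref{pull} follows by induction, since any witness lies over a finite subgraph of $\mc G$. Treat conjunctions dually.

The translation takes rank at most $\alpha$ to rank $0$, and so takes rank $\alpha+\xi$ to rank $\xi$. Put $\psi^*=\psi^{\emptyset,\emptyset}$. The only noneffective step is deciding formulas of rank at most $\alpha$ in the structures $\Inv F$, and $J_\alpha(Y\oplus X)$ does this by (F3).

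\emph{Items 5--7.} Note that no $\Sinf1$ sentence isolates a graph among graphs, since such sentences persist when vertices are added. Items 3 and 4 extend to $\Pi$ and $d$-$\Sigma$ sentences by negation and conjunction.

If $\chi$ is a Scott sentence for $\Inv G$, then $\chi^*$ isolates $\mc G$ among graphs. Its class is therefore not contained in $\Sinf1$, so it absorbs the $\Pinf1$ axioms for graphs. This proves the implications from right to left.

For the other direction, let $\nu_0$ be the $\Pinf{\alpha+1}$ sentence stating the following.
\begin{itemize}
\item The structure consists of a main tree and two marked trees $\mc R_{uv},\mc L_{uv}$ for each pair of sites, all disjoint and with no other relations.
\item The main tree satisfies (a)--(c), and the other trees satisfy $\theta_\alpha$.
\item At most one of $\mc R_{uv},\mc L_{uv}$ satisfies $\phi_\alpha$, and neither does unless $\rho(u)\wedge\rho(v)$.
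\end{itemize}
Let $\nu$ add that one of the two satisfies $\phi_\alpha$ whenever $\rho(u)\wedge\rho(v)$, and that the relation $\mc R_{uv}\models\phi_\alpha$ is symmetric and irreflexive. Then $\nu$ is $\Pinf{\alpha+2}$, and its countable models are exactly the copies of the structures $\Inv G$.

If $\chi$ is a Scott sentence for $\mc G$, then $\nu\wedge\chi_*$ is one for $\Inv G$. It has the required complexity if $\beta\geq2$ in Items 5 and 7, and if $\beta\geq3$ in Item 6. In the remaining cases $\chi$ is $\Pinf1$, $\dSinf1$, or $\Sinf2$. Such a sentence holds in the subgraph induced on its existential witnesses, so $\mc G$ has some finite size $m$, with $m=0$ in the $\Pinf1$ case. Then
\[\nu_0\ \wedge\ \text{``at most $m$ sites satisfy $\rho$''}\ \wedge\ (\exists\bar v\ \diag_{\mc G}(\bar v))_*\]
is a Scott sentence for $\Inv G$, where $\diag_{\mc G}$ specifies adjacency or non-adjacency for every ordered pair. It is $\dSinf{\alpha+1}$, and it is $\Pinf{\alpha+1}$ if $m=0$.

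Finally, replace $\Inv G$ by the graph $\Gamma(\Inv G)$. By (G), this preserves Items 1--4, and hence the implications from right to left in Items 5--7. It preserves the other implications because each class in which we found a Scott sentence contains $\Pinf{\alpha+1}\supseteq\Pinf2$.
\end{proof}

\section{Applications}\label{sec:apps}

We now take $X=\emptyset$. The lower bounds in Theorem~\ref{scott} come from the following index set result of \cite{AGZ}. The sets \eqref{Ze} prove it at all successor ordinals at once.

\begin{thm}\label{index}
Let $\alpha\geq2$ be computable and let $S$ be $\Pi^0_{2\alpha}$. There are a computable structure $\mc M$ with a $\Pinf\alpha$ Scott sentence and uniformly computable structures $\mc C_i$ such that $\mc C_i\cong\mc M$ if and only if $i\in S$.
\end{thm}

\begin{proof}
If $\alpha$ is a limit, let $\mc M=\mc T(\emptyset)$ at level $\alpha$. Describing the subtree at each $(e,n)$-child of the root by $\theta_{\alpha_n}\wedge\neg\phi_{\alpha_n}$ gives a $\Pinf\alpha$ Scott sentence. Write $i\in S$ as $\forall n\,H_{i,n}$ with $H_{i,n}\in\Sigma^0_{\alpha_n}$. The sets $\{(0,n):H_{i,n}\text{ fails}\}$ are uniformly graded, and we let $\mc C_i$ be their images under $\mc T$.

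Now let $\alpha=\beta+1$, and take $Z$ and $\mc T$ at level $\beta\geq1$. Write
\[i\in S\iff\forall j\,\exists s\ P(i,j,s)\]
with $P\in\Pi^0_{2\beta}$. Replacing $P$ by $\exists s'\leq s\,P(i,j,s')$, we may assume that once it is true it stays true as $s$ increases.

Fix $q=\langle i,j\rangle$ and write $P(s)$ for $P(i,j,s)$. By padding, we can effectively choose pairwise distinct columns $a_s,b_s$ for $s\in\omega$ such that $a_s$ and $b_s$ are each full exactly when $P(s)$ holds. Consider the uniformly graded sets
\[W=\bigcup_tZ^{a_t},\qquad W_s=Z^{b_s}\cup\bigcup_{t\neq s}Z^{a_t}.\]
Then $W_s=W$ if and only if $P(s)$ holds. Let $\mc M_q$ be a root with infinitely many copies of each $\mc T(W_s)$ attached. Obtain $\mc M_q^+$ by attaching $\mc T(W)$ as well. Thus $\mc M_q^+\cong\mc M_q$ if and only if $\exists s\,P(s)$.

Each $W_s$ has a finite subset $F_s$ such that $F_s\subseteq W_t$ implies $W_t=W_s$. If $P(s)$ fails, take the first point of column $b_s$ that is missing from $Z$. If $P(s)$ holds, take the first missing point of column $a_t$ for each of the finitely many $t$ at which $P(t)$ fails. So $\mc M_q$ is characterized by clause (a) of Lemma~\ref{describe} at level $\beta$, together with these statements about the children $x$ of the root:
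\begin{itemize}
\item every $W(x)$ contains some $F_s$;
\item if $W(x)$ contains $F_s$, then $W(x)=W_s$;
\item each $F_s$ is contained in $W(x)$ for infinitely many $x$.
\end{itemize}
As $\In_k$ is $\Sinf\beta$, this Scott sentence is $\Pinf{\beta+1}$.

Let $\mc M$ be a root with each $\mc M_q$ attached by the label $q$. It too has a $\Pinf{\beta+1}$ Scott sentence. Obtain $\mc C_i$ from $\mc M$ by replacing $\mc M_{\langle i,j\rangle}$ with $\mc M^+_{\langle i,j\rangle}$ for every $j$.
\end{proof}

\subsection{Scott sentences}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{scott}]
Apply Theorem~\ref{index} to a complete $\Pi^0_{2\alpha}$ set $S$. A computable $\Sinf{2\alpha}$ Scott sentence for $\mc M$ would make $S$ a $\Sigma^0_{2\alpha}$ set. A $\mathbf 0^{(\delta)}$-computable $\Pinf\alpha$ Scott sentence would make it $\Pi^0_{\delta+\alpha}$, and $\delta+\alpha<2\alpha$ when $\delta<\gamma(\alpha)$. Both are impossible.

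Suppose that $\mc M$ had a $\Sinf\alpha$ Scott sentence. Take a true disjunct $\exists\bar x\,\psi$, with $\psi\in\Pinf\eta$ and $1\leq\eta<\alpha$, and a witness $\bar a$. Then $\exists\bar x\,\up^\eta_{\bar a}(\bar x)$ would be a computable $\Sinf{2\alpha}$ Scott sentence. So $\mc M$ has Scott complexity $\Pinf\alpha$.
\end{proof}

\subsection{Back-and-forth relations}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{bnf}]
Let $\mc M=\mc B_\beta$ and $\mc N=\mc A_\beta$, and apply Theorem~\ref{pairs} to a complete $\Sigma^0_{2\beta+1}$ set $S$. A computable $\Sinf{2\beta+1}$ sentence true in $\mc M$ and false in $\mc N$ would make $S$ a $\Pi^0_{2\beta+1}$ set. A $\mathbf 0^{(\delta)}$-computable $\Pinf{\beta+1}$ sentence on which they differ would make $S$ or its complement $\Pi^0_{\delta+\beta+1}$, and $\delta+\beta+1\leq2\beta$ when $\delta<\gamma(\beta)$. Both are impossible.
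\end{proof}

We also recover the answer given in \cite{AGZ} to a question from \cite{CGHT}.

\begin{cor}
For every computable $\alpha\geq2$, there is a computable $\mc M$ for which $\{\mc N:\mc M\leq_\alpha\mc N\}$ is lightface $\Pi^0_{2\alpha}$ and not lightface $\Sigma^0_{2\alpha}$.
\end{cor}

\begin{proof}
Take $\mc M$ from Theorem~\ref{index} with $S$ complete. The class is defined by $\up^\alpha_\emptyset$, so it is $\Pi^0_{2\alpha}$. It consists of the copies of $\mc M$, so if it were $\Sigma^0_{2\alpha}$, then $S$ would be too.
\end{proof}

\end{document}
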